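# An amplitude-free evaluation, with optimal error bounds, of nuclear-PDF effects on quarkonium, $D$ and $B$ meson production in proton-nucleus collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to evaluate the effect of nuclear PDFs on the production of a quarkonium, $D$ or $B$ meson without modelling or fitting the partonic amplitude. The nuclear modification factor is written as a weighted sum of proton-proton cross sections at other energies and shifted rapidities, with weights that depend only on the PDFs. The error is bounded for every non-negative partonic cross section, whatever the multiplicity. In the gluon channel, no method using the same data can guarantee a smaller error, and the bound tends to zero as energies are added. Quark channels enter through an explicit error term, and under leading-order evolution one bound covers all factorisation scales above the input scale. For arbitrary binned data we characterise the exact interval of allowed predictions. We also prove that finitely many energies cannot in general reduce this interval to a point. The results are analytic and are illustrated with model PDFs.

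**Keywords:** quarkonium and heavy-flavour production · proton-nucleus collisions · nuclear PDFs · LHC

## 1 Introduction

Open and hidden heavy flavours probe both the quark-gluon plasma and the gluon content of nuclei (see [1] for a review). For either purpose, one must know how a nuclear parton distribution function (nPDF) changes the yield of a meson $\mathcal H$ in proton-nucleus ($pA$) collisions. This requires the distribution of the momentum fraction $x_2$ taken from the nucleus. That distribution depends on the production mechanism, which is unsettled for quarkonia.

Lansberg and Shao [2] addressed this by fitting a $gg\to\mathcal HX$ squared amplitude of Crystal Ball form [3] to proton-proton ($pp$) data, with $2\to2$ kinematics. Their procedure has since been used to reweight nPDFs [4,5] and in the global analyses nCTEQ15HQ [6] and nCTEQ26 [7]. For open heavy flavour, a fit based on a next-to-leading-order (NLO) calculation gives compatible nPDFs [8].

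The procedure is not model independent, however. Its squared amplitude is $\hat s$ times a fitted function of $P_T$, supplemented in [6] by a function of $y$. At fixed $y$ and $P_T$ these functions cancel in the nuclear modification factor $R_{pA}$, so the $x_2$ distribution is assumed rather than fitted. Different perturbative frameworks are known to give different $x_2$ distributions, and hence different $R_{pA}$ [9]. The result also depends on the factorisation scale, which for charm and charmonium was found to matter more than the uncertainty of the reweighted nPDFs [5].

Here we remove the ansatz and the restriction to $2\to2$ kinematics, and we bound the effects of the scale choice and of the quark channels. As in [2], we consider only the nPDF effect, in minimum-bias collisions.

We borrow several ingredients. De Florian and Sassot parametrised nPDFs as convolutions of proton PDFs and noted that the non-singlet weights are scale independent [10]. Arleo and Peigné expressed a different effect, energy loss, through the measured $pp$ spectrum [11]. The duality arguments are those of moment problems [12] and optimal recovery [13]. To our knowledge, their use to eliminate the amplitude from the nPDF prediction, and the resulting bounds, are new.

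## 2 Our approach

We expand the nPDF in rescaled copies of the proton PDF. Each copy corresponds to a $pp$ cross section at another energy, which can be measured. This has three advantages:

1. No amplitude is chosen, and the same weights serve for $J/\psi$, $\Upsilon$, $\eta_c$, $D$ and $B$.
2. The error is bounded for all non-negative amplitudes, not estimated within one family.
3. Data at lower energies, which were left out of the fit in [6], become useful input.

### 2.1 $pp$ cross section and partonic kernel

Let $\mathcal H$ have momentum $P$, transverse mass $m_T$ and centre-of-mass rapidity $y$, with the projectile proton moving towards $y>0$. Define

$$\xi_{1,2}=\frac{m_Te^{\pm y}}{\sqrt s},\qquad w_i=\frac{x_i}{\xi_i},\qquad r=\frac{P_T}{m_T}.$$

For incoming parton momenta $k_{1,2}$, the invariants are $\hat s=m_T^2w_1w_2$ and $2k_i\cdot P=m_T^2w_i$. The recoiling system has squared mass $m_T^2[(w_1-1)(w_2-1)-r^2]$. The physical region is therefore

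$$w_1,w_2\ge1,\qquad (w_1-1)(w_2-1)\ge r^2,$$

with equality in the last relation for $2\to2$ scattering with a massless recoil.

Write $F_j^h=xf_j^h$ for the PDFs per nucleon of a target $h$, set to zero for $x\ge1$. Collinear factorisation gives, per nucleon,

$$\sigma_{ph}(y,P_T;s)\equiv\frac{d^2\sigma}{dy\,dP_T^2}=\sum_{ij}\int K_{ij}(dw_1,dw_2,d\mu;P_T)\,F_i^p(\xi_1w_1,\mu)\,F_j^h(\xi_2w_2,\mu).\tag1$$

The kernel $K$ is the partonic cross section times $dw_1dw_2/(w_1w_2)$. It may include hadronisation and feed-down, for instance from $b$ decays. We treat the scale $\mu$ as an integration variable so that dynamical choices are covered.

By Lorentz invariance, **$K$ depends neither on $y$ nor on $s$**, and by factorisation it does not depend on $h$. It is symmetric under $(i,w_1)\leftrightarrow(j,w_2)$.

We call $K$ *positive* if it is a non-negative measure, and we then take the proton PDFs to be non-negative too. This class contains the amplitude of [2] and every leading-order (LO) model with non-negative channels. It does not contain $\overline{\rm MS}$ coefficient functions beyond LO. Our identities hold for any $K$, whereas our inequalities require positivity.

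### 2.2 Nuclear PDFs and the energy scan

The substitution $(y,s)\to(y+\frac12\ln z,\,zs)$ leaves $\xi_1$ unchanged and sends $\xi_2$ to $\xi_2/z$. Denote by $\sigma[D]$ the right-hand side of (1) with $F_j^h$ replaced by functions $D_j$. Then

$$\rho(z)\equiv\frac{\sigma_{pp}(y+\frac12\ln z,P_T;zs)}{\sigma_{pp}(y,P_T;s)}=\frac{\sigma[F^p(\,\cdot/z)]}{\sigma[F^p]},\qquad R_{pA}=\frac{\sigma[F^A]}{\sigma[F^p]}.\tag2$$

We call a set of measurements $\rho_k=\rho(z_k)$, with $z_0=1$, an *energy scan*. Table 1 gives some scan points for $p$Pb collisions at 5.02 TeV.

| $\sqrt{zs}$ (TeV) | 13 | 2.76 | 1.96 | 0.51 | 0.2 |
|---|---|---|---|---|---|
| $z$ | 6.71 | 0.302 | 0.152 | 0.0103 | 0.00159 |
| rapidity shift | +0.95 | −0.60 | −0.94 | −2.29 | −3.22 |

*Table 1: Scan kinematics. For gluon fusion, $p\bar p$ data are equivalent to $pp$ data.*

When only gluons contribute on the target side, at one scale, we write $G=F_g^p$, $G_A=F_g^A$, $R_g=G_A/G$ and $\varphi_z(x)=G(x/z)/G(x)$. We assume $G>0$ on $(0,1)$. For positive $K$ and $z\le1$, Eq. (2) then becomes

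$$R_{pA}=\langle R_g(x_2)\rangle,\qquad \rho(z)=\langle\varphi_z(x_2)\rangle,\tag3$$

where the average is over $pp$ events at the given $y$, $P_T$ and $s$. The scan thus measures moments of the distribution that fixes $R_{pA}$.

## 3 Using the measured $pp$ cross sections

We first treat arbitrary bins, which need not form a scan. Let $\Omega$ be the set of configurations $\omega=(i,j,w_1,w_2,P_T,\mu)$ that one is willing to allow. It may be the whole physical region with all channels, or only $2\to2$ gluon fusion.

For each $pp$ bin $k=0,\dots,m$, let $p_k(\omega)$ be the PDF product in (1) integrated over the rapidity range of the bin, and zero if $P_T$ lies outside the bin. Define $a(\omega)$ in the same way for the $pA$ bin, whose $pp$ reference is bin 0. We average these functions over beam exchange, which imposes the symmetry of $K$.

Normalise $\int p_0\,dK=1$. Then $R_{pA}=\int a\,dK$, and the data constrain the ratios $d_k=\int p_k\,dK$, $k\ge1$. Let them confine $d$ to a bounded convex set $\mathcal C$, such as a confidence ellipsoid.

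**Proposition 1.** *Suppose that some positive kernel on $\Omega$ has $d$ in the interior of $\mathcal C$. Then the values of $R_{pA}$ given by positive kernels with $d\in\mathcal C$ form an interval, whose ends are*

$$R_+=\inf\Big\{c_0+\sup_{d\in\mathcal C}c\cdot d\;:\;\sum_{k=0}^mc_kp_k\ge a\text{ on }\Omega\Big\},\qquad R_-=\sup\Big\{c_0+\inf_{d\in\mathcal C}c\cdot d\;:\;\sum_{k=0}^mc_kp_k\le a\text{ on }\Omega\Big\}.\tag4$$

*Here $c=(c_1,\dots,c_m)$.*

*Proof.* The pairs $(d,R_{pA})$ produced by normalised positive kernels form a convex set $\mathcal S$, so the allowed values form an interval. Let $U$ be its upper end. Integrating $\sum c_kp_k\ge a$ against $K$ gives $U\le R_+$.

Conversely, suppose $U$ is finite. The open convex set $\mathcal B=\operatorname{int}\mathcal C\times(U,\infty)$ is disjoint from $\mathcal S$. Hence some affine function $c_0+c\cdot d-\beta R$ is non-negative on $\mathcal S$ and negative on $\mathcal B$. Letting $R\to\infty$ shows that $\beta\ge0$. The kernel with $d\in\operatorname{int}\mathcal C$ excludes $\beta=0$, so we may set $\beta=1$.

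Negativity on $\mathcal B$ gives $c_0+\sup_{\mathcal C}c\cdot d\le U$. Non-negativity on $\mathcal S$ gives $\sum c_kp_k(\omega)\ge a(\omega)$. To see this, take $K=\delta_\omega/p_0(\omega)$ if $p_0(\omega)>0$. Otherwise add an arbitrarily large multiple of $\delta_\omega$ to a normalised kernel. Thus $R_+\le U$. The lower end follows by replacing $a$ with $-a$. ∎

The two linear programs (4) replace the fit. Any feasible choice of coefficients gives a valid bound. For given PDFs, the interval covers the true prediction with at least the confidence level of $\mathcal C$. If $\Omega$ is restricted to $2\to2$ gluon fusion, the interval is exactly the range of predictions obtained when the Crystal Ball form is replaced by an arbitrary non-negative amplitude.

## 4 Results

### 4.1 $R_{pA}$ as a weighted sum of $pp$ cross sections

For a scan, the problem reduces to an approximation in the single variable $x$. Given weights $c_k$, define the residual

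$$D_j(x,\mu)=F_j^A(x,\mu)-\sum_{k=0}^mc_kF_j^p(x/z_k,\mu).\tag5$$

**Proposition 2.**

*(a) For any kernel, $R_{pA}-\sum c_k\rho_k=\sigma[D]/\sigma_{pp}$. Suppose that $K$ is positive and that $|D_j(x,\mu)|\le\sum_ke_kF_j^p(x/z_k,\mu)$ for $x\ge\xi_2$ and all contributing $j$ and $\mu$. Then*

$$\Big|R_{pA}-\sum_kc_k\rho_k\Big|\le\sum_ke_k\rho_k.\tag6$$

*In particular, $|D_j|\le\varepsilon F_j^p$ bounds the error by $\varepsilon$.*

*(b) Consider gluon fusion at one scale, with all $z_k\le1$, $y>0$ and $(1+r)\xi_1<1$. Let $I\subset[(1+r)\xi_2,1)$ be a set on which $R_g$ and the $\varphi_{z_k}$ are bounded, and put*

$$\varepsilon_I=\inf_c\,\sup_{x\in I}\Big|R_g(x)-\sum_kc_k\varphi_{z_k}(x)\Big|.\tag7$$

*For every $\delta>0$, there are two positive symmetric kernels with identical scan data whose $R_{pA}$ differ by at least $2\varepsilon_I-\delta$. If $I\subset[e^{-2y},1)$, both can be taken to be $2\to2$.*

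*Proof.* Part (a) follows from (2) and the linearity of $\sigma[\,\cdot\,]$. For (6), the weight multiplying $D_j$ in (1) is non-negative and supported on $x\ge\xi_2$.

For (b), we may assume $\varepsilon_I>0$. Keep $\varphi_{z_0}=1$ and discard any $\varphi_{z_k}$ that depends linearly on the others on $I$. Let $\nu$ range over finitely supported signed measures on $I$ of total variation at most one. The points

$$(d,R)=\Big(\big(\textstyle\int\varphi_{z_k}d\nu\big)_k,\ \int R_g\,d\nu\Big)$$

form a bounded convex set whose projection on $d$ contains a neighbourhood of zero.

Let $\eta$ be the supremum of $R$ at $d=0$. A supporting plane there gives $R\le\eta+\sum c_kd_k$ on the whole set. Taking $\nu=\pm\delta_x$ shows that $\varepsilon_I\le\eta$.

Hence some $\nu$ annihilates every $\varphi_{z_k}$ and has $\int R_g\,d\nu$ arbitrarily close to $\varepsilon_I$, or larger. Since $\varphi_{z_0}=1$, its positive and negative parts have equal masses, at most $1/2$. Normalising them gives two probability distributions with the same $\rho_k$, whose averages of $R_g$ differ by at least $2\varepsilon_I-\delta$.

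It remains to realise an atom at $x\in I$ by a symmetric kernel. Put $w_2=x/\xi_2\ge1+r$.

- If $x<e^{-2y}$, then $\xi_1w_2<1$. Use the symmetric physical point $w_1=w_2$.
- If $x\ge e^{-2y}$, use the $2\to2$ point $w_1=1+r^2/(w_2-1)\le1+r$ together with its mirror image. The mirror image has $x_1=\xi_1w_2\ge1$, so it contributes at no scan point.

In both cases, giving the atom its probability divided by $G(\xi_1w_1)G(x)$ reproduces the required distribution. ∎

Any procedure based on the scan, linear or not, must return the same answer for the two kernels of (b). It therefore errs by at least $\varepsilon_I-\delta/2$ for one of them. Every finite subset of $(0,1)$ lies in $[e^{-2y},1)$ for large enough $y$. Thus, when $R_g$ and the $\varphi_{z_k}$ are bounded, **$\varepsilon_{(0,1)}$ is exactly the smallest error that can be guaranteed in all kinematics**, even within the $2\to2$ gluon-fusion class of [2].

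Because (6) is linear in the cross sections, it can be integrated over bins. Applying it at $\pm y$ bounds the forward-to-backward ratio $R_{\rm FB}=R_{pA}(y)/R_{pA}(-y)$.

It also tests existing fits. If $|D_j|\le\varepsilon F_j^p$, then for any positive fitted amplitude

$$\Big|R_{pA}^{\rm fit}-R_{pA}-\sum_kc_k(\rho_k^{\rm fit}-\rho_k)\Big|\le2\varepsilon.\tag8$$

The bias of an ansatz is thus determined, to within $2\varepsilon$, by how far it misses the $pp$ energy dependence.

### 4.2 Dependence on the number of energies

Here only gluons contribute on the target side, at one scale. Put

$$t=\ln(1/x),\qquad T=\ln(1/\xi_2),\qquad g(t)=G(e^{-t}),\qquad g_A(t)=G_A(e^{-t}).$$

Both functions vanish for $t\le0$, and $G(x/z)=g(t-b)$ for $z=e^{-b}$. We write $(\tau*g)(t)=\int_0^t\tau(b)g(t-b)\,db$.

For some statements we use the following hypothesis.

**(S)** $G=(1-x)^n\times$ a smooth positive function on $(0,1]$, with $n>0$, and $R_g$ is smooth on $(0,1]$.

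Under (S), Appendix A constructs a continuous function $\tau$, from the PDFs alone, such that

$$g_A=\gamma g+\tau*g,\qquad\gamma=R_g(1).\tag9$$

**Proposition 3.** *Fix one scan point $z_+=e^{b_+}>1$.*

*(a) Let $g$ and $g_A$ be continuous. As the other scan points become dense in $[\xi_2,1]$, the weights can be chosen so that the bound (6) tends to zero.*

*(b) Under (S), for any kernel, positive or not,*

$$\boxed{\,R_{pA}=\gamma+\int_0^T\tau(b)\,\rho(e^{-b})\,db\,}\tag{10}$$

*(c) Under (S), take $z_k=e^{-kh}$ covering $[\xi_2,1]$ and an integer $p$ with $2\le p\le n$. There are weights such that, for every positive kernel,*

$$\Big|R_{pA}-\sum_kc_k\rho_k\Big|\le\frac{M_p\|\tau\|}{4p}\,h^p\rho(z_+),\qquad\sum_k|c_k|\le|\gamma|+\Lambda_p\|\tau\|.\tag{11}$$

*Here $\|\tau\|=\int_0^T|\tau|$, $M_p=\sup_{0<t'\le t\le T}|g^{(p)}(t')|/g(t+b_+)$, and $\Lambda_p$ is the Lebesgue constant for $p$ equally spaced nodes.*

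*Proof.* (a) We claim that the functions $g(t-b_k)$ span a dense subspace of the continuous functions on $[0,T]$ that vanish at 0. If not, the Hahn–Banach theorem gives a non-zero finite measure $\nu$ on $(0,T]$ that annihilates all of them. By continuity, $\int g(t-b)\,\nu(dt)=0$ for every $b\in[0,T]$. After the reflection $t\to T-t$, this says that the convolution of $g$ with a measure on $[0,T)$ vanishes on $[0,T]$.

Titchmarsh's theorem [14] states that, for convolution on a half-line, the lower ends of the supports add. The support of $g$ starts at 0, so $\nu=0$, a contradiction.

The residual can therefore be made uniformly small on $[0,T]$, and it vanishes for $t\le0$. Since $g(t+b_+)$ has a positive minimum on $[0,T]$, Eq. (6) applies with an arbitrarily small multiple of $\rho(z_+)$ on the right.

(b) Insert (9) into (1) and use (2).

(c) On each grid cell, interpolate $b\mapsto g(t-b)$ on $p$ consecutive nodes that include the ends of the cell. Call the Lagrange weights $\ell_k(b)$, and set

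$$c_k=\gamma\delta_{k0}+\int_0^T\tau(b)\ell_k(b)\,db.$$

Since $p\le n$, the derivative $g^{(p-1)}$ is Lipschitz, including at $t=0$. The product of the distances from $b$ to the nodes is at most $(p-1)!\,h^p/4$. The interpolation error is therefore at most $M_ph^pg(t+b_+)/(4p)$. Integrating against $|\tau|$ and using (6) proves the first bound. The second follows from $\sum_k|\ell_k|\le\Lambda_p$. ∎

Equation (10) is exact for this channel at every perturbative order and multiplicity. The second bound in (11) shows that experimental errors on the $\rho_k$ are not increasingly amplified as the scan is refined. Part (a) also covers nuclear gluons whose large-$x$ exponent differs from that of the proton.

### 4.3 Factorisation scale and quark channels

We now restore all flavours and allow any scale assignment $\mu\ge\mu_0$.

**Proposition 4.** *The residual (5) obeys the DGLAP equation at every order. Suppose further that the evolution is LO, that the proton PDFs are non-negative at $\mu_0$, and that at $\mu_0$*

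$$|D_g|\le\varepsilon_gF_g^p,\qquad|D_q|\le\varepsilon_qF_q^p$$

*for all quarks and antiquarks $q$ and all $x\ge\xi_2$. Then, for every positive kernel,*

$$\Big|R_{pA}-\sum_kc_k\rho_k\Big|\le(1-f)\,\varepsilon_g+f\,\varepsilon_q.\tag{12}$$

*Here $f$ is the fraction of the $pp$ yield whose target-side parton descends from a quark or antiquark at $\mu_0$.*

*Proof.* The evolution equation

$$\frac{\partial F_j(x,\mu)}{\partial\ln\mu^2}=\sum_l\int_0^1d\zeta\,P_{jl}(\zeta)\,F_l(x/\zeta,\mu)$$

is linear and commutes with $x\to x/z$. Every term of (5) is therefore a solution.

Upward LO evolution preserves positivity [15]. Hence $D_j(x,\mu)=\sum_l\int E_{jl}(d\zeta)\,D_l(x/\zeta,\mu_0)$ with non-negative measures $E_{jl}$ on $(0,1]$, and the same relation holds for $F^p$. Inserting this into (1) gives a positive kernel acting on the target PDFs at $\mu_0$. Its gluon and quark parts carry fractions $1-f$ and $f$ of $\sigma_{pp}$. Bounding the two parts of $\sigma[D]$ separately gives (12). ∎

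One set of weights, fixed at $\mu_0$, thus serves for every meson and every $P_T$. Two calculations that reproduce the same scan differ by at most the sum of their bounds (12), whatever their amplitudes and scales. Without information on $f$, each bound is at most $\max(\varepsilon_g,\varepsilon_q)$.

If quarks are omitted from the evolution, as they are from the amplitude in [2], then (9) holds at all scales with the same $\gamma$ and $\tau$. The prediction (10) is then exactly scale independent, although $R_g$ is not. In that limit, the scale uncertainty of the fitting procedure arises entirely because amplitudes at different scales are not required to reproduce the same energy scan.

With quarks, a denser scan does not in general remove the term $f\varepsilon_q$, since quarks and gluons are modified differently in a nucleus.

### 4.4 Complete rapidity spectra at finitely many energies

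One might hope that full rapidity coverage would make a fitted amplitude reliable. Once the multiplicity is unrestricted, it does not.

**Proposition 5.** *Assume (S) and $(1+r)\xi_{1,2}<1$, and let $R_g$ be non-constant on $[(1+r)\xi_2,1)$. For any finite set of energies, there are two positive symmetric $gg$ kernels with identical $pp$ spectra at all these energies and all rapidities, but with different $R_{pA}$ at $(\xi_1,\xi_2)$.*

*Proof.* Put $t_i=\ln(1/\xi_i)$, $v_i=\ln w_i$ and $t_r=\ln(1+r)$. Each energy corresponds to a line $t_1'+t_2'=L_k$ in the plane of these variables. We include the line through $(t_1,t_2)$.

By (9), $\tau$ does not vanish identically on $(0,t_2-t_r)$. We can therefore choose $b_0$ in this interval with $\tau(b_0)\ne0$, with $t_2-b_0\ne t_1$, and with $t_1+t_2-b_0$ different from every $L_k$.

Take smooth non-negative bumps $\chi_1$ and $\chi_2$, centred at $t_1$ and $t_2-b_0$. Make them narrow enough that:

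- their supports are disjoint and lie above $t_r$;
- the sum of their supports contains no $L_k$;
- $t_2-\operatorname{supp}\chi_2$ lies in $(0,t_2-t_r)$, and $\tau$ has a fixed non-zero sign there.

Appendix A gives continuous functions $\nu_i$, vanishing below $t_r$, such that $\nu_i*g=\chi_i$. The signed kernel

$$\delta K=[\nu_1(v_1)\nu_2(v_2)+\nu_2(v_1)\nu_1(v_2)]\,dv_1dv_2$$

is symmetric and is supported in the physical region, since $w_1,w_2\ge1+r$. It gives

$$\delta\sigma_{pp}(t_1',t_2')=\chi_1(t_1')\chi_2(t_2')+\chi_2(t_1')\chi_1(t_2'),$$

which vanishes on every measured line. On the other hand, (9) and $\chi_2(t_1)=\chi_2(t_2)=0$ give

$$\delta\sigma_{pA}(t_1,t_2)=\chi_1(t_1)\int\tau(b)\chi_2(t_2-b)\,db\ne0.$$

Adding the positive and the negative part of $\delta K$, respectively, to any positive symmetric kernel yields the required pair. ∎

A model-independent prediction from finite data must therefore be an interval, and Proposition 1 gives the smallest one.

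### 4.5 An example for $p$Pb collisions at $\sqrt{s_{NN}}=5.02$ TeV

Take a counting-rule gluon and a shadowing of depth $a_0$ that sets in near $x_0$:

$$G=x^{-\lambda}(1-x)^n,\qquad R_g=1-\frac{a_0}{1+u},\qquad u=\frac{x}{x_0(1-x)}.$$

Put $\kappa=x_0(1/z-1)$ and $\hat\rho=z^{-\lambda}\rho(z)$. Equation (3) gives $\hat\rho=\langle(1-\kappa u)_+^n\rangle$, a transform of the type studied by Williamson [16]. For numbers we use $n=5$, $x_0=0.01$ and $a_0=0.35$. These PDFs are illustrative and are not a fit.

**Complete scan.** The substitution $q=(1-\kappa u)/(1+\kappa)$ shows that

$$\int_0^\infty\frac{(n+1)(1-\kappa u)_+^n}{(1+\kappa)^{n+2}}\,d\kappa=\frac1{1+u}.$$

Hence

$$R_{pA}=1-a_0\int_0^\infty\frac{(n+1)\,\hat\rho(\kappa)}{(1+\kappa)^{n+2}}\,d\kappa.\tag{13}$$

The energy 0.51 TeV corresponds to $\kappa_2=0.9589$. All lower energies together carry a weight of only $(1+\kappa_2)^{-6}=0.018$.

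**Two additional energies.** Use 1.96 TeV, for which $\kappa_1=0.0556$, and 0.51 TeV. Appendix B shows that

$$R_{pA}=1-a_0\,(0.02+0.675\,\hat\rho_1+0.365\,\hat\rho_2)\pm0.07\,a_0.\tag{14}$$

This holds for every positive gluon-fusion kernel and all $y$ and $P_T$. The guaranteed error is $\pm0.025$, against $\pm0.175$ from the reference point alone.

Little can be gained by another method. The distributions in $u$

$$0.120\,\delta_0+0.880\,\delta_2\qquad\text{and}\qquad0.655\,\delta_{0.3}+0.345\,\delta_{10},$$

with weights rounded, have the same $\hat\rho_1$ and $\hat\rho_2$. Their $R_{pA}$ differ by $0.12\,a_0$. No procedure using these data can guarantee better than $\pm0.06\,a_0$ in all kinematics.

**One additional energy.** Using the measured value can narrow the interval further. If $(n-1)\kappa\ge2$, then

$$1-\frac{a_0}{1+u_*}\le R_{pA}\le1-a_0\hat\rho,\qquad u_*=\frac{1-\hat\rho^{1/n}}{\kappa}.\tag{15}$$

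The upper bound follows from $(1+u)(1-\kappa u)_+^n\le e^{(1-n\kappa)u}\le1$.

For the lower bound, regard $1/(1+u)$ as a function of $\phi=(1-\kappa u)^n$. Its derivative is $[n\kappa(1+u)^2(1-\kappa u)^{n-1}]^{-1}$. This increases with $u$ when $(n-1)\kappa\ge2$, so the function is concave in $\phi$. For $u>1/\kappa$, the quantity $1/(1+u)$ lies below its value at $\phi=0$. Jensen's inequality then gives the result.

A single atom at $u_*$ attains the lower bound, and mixtures of $u\to0$ and $u\to\infty$ approach the upper one. For instance, a value $\hat\rho=0.9$ at 0.51 TeV would imply $0.657\le R_{pA}\le0.685$.

## 5 Conclusions

The nPDF contribution to $R_{pA}$ can be obtained from $pp$ data without a partonic amplitude. The procedure of [2,4–7] assumes a functional form, $2\to2$ kinematics and gluon fusion, and varies the scale by hand. We need neither of the first two assumptions, and Eq. (12) bounds the effects of the quark channels and of the scale. The error is optimal in the senses of Propositions 1 and 2(b). For target-side gluons it vanishes for a complete scan, where the exact formula (10) applies.

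The results have four limitations:

- They assume leading-twist factorisation, so energy loss and final-state effects are not included.
- The inequalities need a positive kernel. For $\overline{\rm MS}$ kernels beyond LO, only the identities are guaranteed.
- Equation (12) uses LO evolution. At higher orders, the hypothesis of (6) must be checked over the range of scales considered.
- We have not evaluated the bounds with measured spectra or fitted nPDFs. They may be wider than the bands now quoted, since they include amplitudes that the ansatz excludes.

The next step is to solve (4) with LHC, Tevatron and RHIC data. The weights will also show which further $pp$ measurements would most improve the use of heavy flavours in nPDF fits.

## Appendix A: The weight function

Let $g=t^n\alpha(t)$ and $\chi=t^n\beta(t)$ for $t\ge0$, with $n>0$, $\alpha$ and $\beta$ smooth, and $\alpha(0)\ne0$. Put $\gamma=\beta(0)/\alpha(0)$. We show that $\chi=\gamma g+\tau*g$ for a continuous $\tau$. We also show that $\tau$ vanishes on any initial interval on which $\chi$ does.

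For integer $n$, consider

$$g^{(n)}(0)\,\tau+g^{(n+1)}*\tau=(\chi-\gamma g)^{(n+1)}.$$

This is a Volterra equation of the second kind, with a continuous kernel and $g^{(n)}(0)\ne0$. Its Neumann series converges on bounded intervals to a unique continuous solution. That solution vanishes on any initial interval on which the right-hand side does.

The left-hand side equals $(\tau*g)^{(n+1)}$. Both $\tau*g$ and $\chi-\gamma g$ vanish at zero together with their first $n$ derivatives, so they are equal.

For non-integer $n$, convolve $g$ and $\chi$ with $t^{\theta-1}$, where $\theta=\lceil n\rceil-n$. One has

$$t^{\theta-1}*g=t^{\lceil n\rceil}\int_0^1(1-v)^{\theta-1}v^n\alpha(tv)\,dv,$$

and similarly for $\chi$. This is the integer case with the same $\gamma$. The Abel convolution is injective and can be removed afterwards.

Taking $\chi=g_A$ gives (9). Taking $\chi=\chi_i$, for which $\gamma=0$, gives the functions $\nu_i$ of Proposition 5.

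## Appendix B: The bound in Eq. (14)

Let $S=1/(1+u)$ and

$$Q=0.02+0.675\,(1-\kappa_1u)_+^5+0.365\,(1-\kappa_2u)_+^5.$$

We need $|S-Q|<0.07$ for all $u\ge0$. Direct substitution gives, to three decimals:

| $u$ | 0 | 0.1 | 0.2 | 0.3 | 0.4 | 0.6 | 1 | 1.5 |
|---|---|---|---|---|---|---|---|---|
| $S-Q$ | −0.060 | 0.012 | 0.049 | 0.062 | 0.059 | 0.030 | −0.027 | −0.057 |

| $u$ | 2 | 2.5 | 4 | 6 | 8 | 10 | 12 |
|---|---|---|---|---|---|---|---|
| $S-Q$ | −0.061 | −0.054 | −0.012 | 0.034 | 0.055 | 0.059 | 0.054 |

The second derivatives

$$S''=\frac{2}{(1+u)^3},\qquad Q''\simeq0.0417\,(1-\kappa_1u)_+^3+6.712\,(1-\kappa_2u)_+^3$$

are non-negative and non-increasing. On a cell $[u_i,u_i+\Delta]$, the difference $S-Q$ therefore exceeds its linear interpolant by at most $\Delta^2Q''(u_i)/8$. It falls below the interpolant by at most $\Delta^2S''(u_i)/8$.

The largest resulting bounds are $+0.067$, on $[0.4,0.6]$, and $-0.067$, on $[2.5,4]$. For $u\ge12$, one has $0\le S\le1/13$ and $0.02\le Q\le0.023$. Hence $|S-Q|<0.07$ everywhere, and (14) follows from (3).
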